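\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm main}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{The asymptotic Hecke algebra and thickened standard modules}
\author{Claude}
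\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Braverman-Kazhdan map, from Lusztig's asymptotic Hecke algebra $J$ to a spectrally defined subalgebra of the Harish-Chandra Schwartz algebra, is an isomorphism for every split connected reductive $p$-adic group. The proof is uniform in the root datum and in the two-sided cell. Once the classification of simple $J$-modules is granted, it needs no geometry and no description of $J$ as a ring. The main point is that every finite-dimensional $J$-module is a quotient of a sum of infinitesimal thickenings of standard modules.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The spectral description of the asymptotic Hecke algebra}
Let $\G$ be a split connected reductive group over a non-archimedean local field $F$ whose residue field has $q$ elements. Put $G=\G(F)$, and let $H=H(G,I)$ be its Iwahori-Hecke algebra. Lusztig's asymptotic Hecke algebra is a direct sum $J=\bigoplus_uJ_u$ over the unipotent classes of the dual group $G^\vee$, and it receives a homomorphism $\phi$ from $H$. Braverman and Kazhdan \cite{BK} factored the inclusion of $H$ in the Schwartz algebra as
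\begin{equation}\label{eqn BK}
H\xrightarrow{\ \phi\ }J\xrightarrow{\ \eta\ }\Ee_J\subset\Ee_t\simeq\mathcal{C}(G,I).
\end{equation}
Here $\Ee_t$ is the algebra of Fourier transforms of Schwartz functions. The subalgebra $\Ee_J$ consists of the transforms that are rational in the unramified character and have no poles in the closed Langlands chamber. Write $\eta_u\colon J_u\to\Ee_{J,u}$ for the summand of $\eta$ indexed by $u$. We give a new proof of

\begin{mainthm}[\cite{BK}, \cite{rigid}, \cite{BKK}]
Let $\G$ be a split connected reductive group over $F$. Then $\eta_u$ is an isomorphism for every $u$. Hence $\eta\colon J\to\Ee_J$ is an isomorphism.
\end{mainthm}

The argument for surjectivity in \cite{BK} compares the two algebras modulo maximal ideals of the centre. As pointed out in \cite{BKK}, it is incomplete, because these fibres need not be semisimple. Two proofs have appeared since. Dawydiak, who proved injectivity in \cite{Plancherel}, proves surjectivity in \cite{rigid}. He starts from Bezrukavnikov-Ostrik's description of $J_u$ \cite{BO}, reduces to codimension one by a Cohen-Macaulay argument, and examines unipotent centralizers case by case. Bezrukavnikov, Karpov, and Krylov \cite{BKK} first realize $J_u$ as the equivariant $K$-theory of the square of the $\C^\times$-fixed locus in a Springer fibre. They then compute its completions with the localization theorem. Both papers obtain structural results about $J$ that we neither use nor recover.

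\subsection{Thickenings of standard modules}
Our proof does not compute $J_u$, or $\Ee_{J,u}$, even locally. The simple $J_u$-modules are the standard $H$-modules with unipotent parameter $u$. The algebra $\Ee_J$ acts on these and also on their infinitesimal deformations in the unramified character, which we call \emph{thickenings}. We prove two statements.
\begin{enumerate}
\item Every finite-dimensional $J_u$-module $V$ is a quotient of a sum of thickenings (Proposition \ref{prop generation}).
\item Every $f\in\Ee_{J,u}$ is a fraction $h/z$, with $h\in H$ and $z$ central in $H$ (Proposition \ref{prop fraction}).
\end{enumerate}
On a thickening we have $h=zf$, so the first statement gives $hV\subset zV$ for every $V$. By Krull's intersection theorem, $z$ then divides the image of $h$ in $J_u$, and the quotient is a preimage of $f$. Injectivity comes out of the same argument. We also construct $\eta$, so that no part of the theorem is assumed.

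\subsection{Relation to earlier work}
We quote Casselman's criteria, the Plancherel theorem, and two sets of facts about $J$, stated as Theorems \ref{thm cells} and \ref{thm simples}. These concern Lusztig's cell ideals and the simple $J$-modules. In particular we use \cite[Cor.~2.6]{BK}, which identifies the simple $J$-modules and is independent of the incomplete step above.

Several ideas in the proof are borrowed. Lemma \ref{lem tempered} is a form of the inequality behind the Langlands classification. Chan \cite{Chan} used that classification in a similar way, for graded Hecke algebras, to relate extensions of standard modules to extensions of tempered modules of parabolic subalgebras. Lemma \ref{lem averaging} is the known projectivity of discrete series among tempered modules; see \cite{Meyer} and \cite{OS} for stronger results. We prove it by the classical averaging argument for symmetric algebras. Lemma \ref{lem linear}(b) is a relative of \cite[Thm.~B]{BKK}, and the regularity in Proposition \ref{prop eta} was established geometrically in \cite[Thm.~D]{BKK}. Suzuki \cite{Suzuki} describes the completions and simple modules of $\Ee_J$ by means of intertwining operators. What appears to be new here is Proposition \ref{prop generation} and its use to divide by $z$.

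\section{The Braverman-Kazhdan map}
\subsection{The affine Hecke algebra and the matrix Paley-Wiener theorem}
We follow the conventions of \cite{Opdam} and \cite{DO}, where the standard facts in this subsection can be found.

Let $X$ be the character lattice of a maximal torus $T^\vee\subset G^\vee$, let $\Pi\subset X$ be the simple roots, and let $W_f$ be the Weyl group. The algebra $H$ has the basis $N_w=q^{-\ell(w)/2}T_w$, for $w\in W=W_f\ltimes X$. It contains Bernstein's subalgebra $\C[X]=\Oo(T^\vee)$, spanned by the elements $\theta_x$, and it is finite over its centre $Z=\C[X]^{W_f}$. The \emph{weights} of a finite-dimensional module are the points of $T^\vee$ that occur as eigenvalues of $\C[X]$.

Fix a $W_f$-invariant inner product on $\fa=\Hom(X,\R)$, and put $\re t=\log|t|\in\fa$ for $t\in T^\vee$. For $P\subset\Pi$, set
\[
\fa_P=\sum_{\alpha\in P}\R\alpha^\vee,\qquad Q_P=\sum_{\alpha\in P}\R_{\geq0}\alpha^\vee,\qquad Q=Q_\Pi,\qquad X_P=X\cap\Q P.
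\]

\subsubsection{Families of induced modules}
Let $W_P\subset W_f$ be the parabolic subgroup attached to $P$. The Iwahori-Hecke algebra of the corresponding Levi subgroup is the subalgebra $H_P\subset H$ generated by $\C[X]$ and the $T_w$ with $w\in W_P$. Its centre is $\C[X]^{W_P}$. It is graded by $X/X_P$, and $H_P=\bigoplus_{x\in X/X_P}\theta_xH_P^1$, where the degree zero part $H_P^1$ is the affine Hecke algebra of $W_P\ltimes X_P$. The root datum of $H_P^1$ is semisimple.

The torus of unramified characters of the Levi subgroup is $\X_P=\Hom(X/X_P,\C^\times)\subset T^\vee$. Each $\nu\in\X_P$ is fixed by $W_P$, and $\re\nu$ is orthogonal to $\fa_P$. We call $\nu$ \emph{unitary} if $\re\nu=0$, and \emph{dominant} if $(\re\nu,\gamma)\geq0$ for all $\gamma\in Q$.

A simple $H_P$-module $\sigma$ is a \emph{discrete series} if all its weights have real part in $\sum_{\alpha\in P}\R_{<0}\alpha^\vee$. Such a module is unitary. Let $\Sigma$ be a set of representatives for the pairs $(P,\sigma)$ up to twisting by unitary characters. It is finite, and we denote its elements simply by $\sigma$. Put $\Oo_\sigma=\Oo(\X_P)=\C[X/X_P]$. The grading gives $H_P\otimes_{H_P^1}\sigma\simeq\sigma\otimes\Oo_\sigma$, the universal unramified twist of $\sigma$. Hence
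\begin{equation}\label{eqn family}
\Delta_\sigma:=H\otimes_{H_P^1}\sigma=H\otimes_{H_P}(\sigma\otimes\Oo_\sigma)
\end{equation}
is an $H$-module that is free of finite rank over $\Oo_\sigma$. Its fibre at $\nu$ is the parabolically induced module
\[
\pi(\sigma,\nu)=H\otimes_{H_P}(\sigma\otimes\nu).
\]
This is unitary, hence semisimple, when $\nu$ is unitary. Its weights are
\begin{equation}\label{eqn weights}
w(t\nu),\qquad\text{$t$ a weight of $\sigma$,\quad $w\in W_f$ with $w(P)$ consisting of positive roots.}
\end{equation}
Fix a weight $t_\sigma$ of $\sigma$. An element $a\in\C[X]^{W_P}$ acts on $\sigma\otimes\Oo_\sigma$ by the function $\nu\mapsto a(t_\sigma\nu)$. In particular, $Z$ acts on $\Delta_\sigma$ through a homomorphism $Z\to\Oo_\sigma$, and $\Oo_\sigma$ is finite over $Z$.

\subsubsection{The rings $\Ee_t$ and $\Ee_J$}
Let $\Ee_t$ be the algebra of families $f=(f_\sigma)_{\sigma\in\Sigma}$, where $f_\sigma(\nu)\in\End_\C\pi(\sigma,\nu)$ is a smooth function of unitary $\nu$, that commute with all $H$-linear maps between these modules. Give it the $C^\infty$ topology. The Plancherel theorem (\cite{Wald}, and the main theorem of \cite{DO}) says that the Fourier transform is an isomorphism of Fr\'echet algebras $\mathcal{C}(G,I)\to\Ee_t$. We therefore regard $H$ as a dense subalgebra of $\Ee_t$.

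\begin{dfn}
The ring $\Ee_J$ consists of those $f\in\Ee_t$ for which every $f_\sigma$ extends to a rational function on $\X_P$ that is regular at all dominant $\nu$.
\end{dfn}

The dominant characters are those for which $\pi(\sigma,\nu)$ is a sum of standard modules, each with its Langlands quotient on top. In the conventions of \cite{BK} and \cite{rigid}, they are the inverses of the non-strictly positive characters. Allowing tempered $\sigma$, as in \cite{BK}, defines the same ring, because an irreducible tempered module is a summand of a module induced from a discrete series.

\subsection{The asymptotic Hecke algebra and its simple modules}
Let $\cc(u)$ be the two-sided cell attached to $u$ in \cite{cellsIV}. Then $J_u$ has basis $\{t_w\}_{w\in\cc(u)}$. Write $C_xC_w=\sum_yh_{x,w,y}C_y$ for the multiplication in the Kazhdan-Lusztig basis. Lusztig's homomorphism \cite{cellsII} has components
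\[
\phi_u^\circ\colon H\to J_u,\qquad \phi_u^\circ(C_w)=\sum_{d,y}h_{w,d,y}t_y,
\]
where $y$ runs over $\cc(u)$ and $d$ over the distinguished involutions in $\cc(u)$. As in \cite{rigid}, we put $\phi_u=\phi_u^\circ\circ\dagger$, where the involution $\dagger$ exchanges the two Kazhdan-Lusztig bases up to sign. We view $J_u$-modules as $H$-modules through $\phi_u$. Let $H_{\leq u}$ be the two-sided ideal spanned by the ${}^\dagger C_w$ with $w\leq_{LR}\cc(u)$.

\begin{theorem}[Lusztig]\label{thm cells}
\leavevmode
\begin{enumerate}
\item[(a)] The subalgebra $\phi_u(Z)$ is central in $J_u$, and $J_u$ is a finitely generated $Z$-module.
\item[(b)] The image $L_u=\phi_u(H_{\leq u})$ is a left ideal of $J_u$. Also, $\phi_{u'}(H_{\leq u})=0$ unless $\cc(u')\leq_{LR}\cc(u)$.
\item[(c)] We have $H_{\leq u}E=E$ for every simple $J_u$-module $E$.
\end{enumerate}
\end{theorem}

For (a), see \cite[\S1.4, Prop.~1.6]{cellsIII}. The second half of (b) is visible in the formula for $\phi_u^\circ$. For the first half, identify the cell bimodule of $\cc(u)$ with $J_u$ by $C_w\mapsto t_w$. The right action of $H$ then commutes with left multiplication by $J_u$ (\cite[\S2.4]{cellsII}, \cite[\S1.4]{cellsIII}), and $L_u$ is the image of the right action of $\sum_dC_d$. Finally, \cite[Thm.~3.4]{cellsIII} says that $L_uE\neq0$, which gives (c) because $L_uE$ is a submodule.

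\begin{theorem}[Kazhdan-Lusztig, Lusztig, Xi, Braverman-Kazhdan]\label{thm simples}
There is a partition $\Sigma=\coprod_u\Sigma_u$ with the following properties.
\begin{enumerate}
\item[(a)] If $\sigma\in\Sigma_u$ and $\nu$ is dominant, then $\pi(\sigma,\nu)$ is the restriction of a $J_u$-module.
\item[(b)] Every simple $J_u$-module is, as an $H$-module, a quotient of some such $\pi(\sigma,\nu)$.
\item[(c)] The number $r_u=\|\re t_\sigma\|$ is the same for all $\sigma\in\Sigma_u$.
\end{enumerate}
\end{theorem}

Here $\Sigma_u$ consists of the $\sigma$ whose Kazhdan-Lusztig parameter has unipotent part conjugate to $u$ in $G^\vee$. By \cite[Thm.~4.2]{cellsIV}, \cite{Xi} and \cite[Cor.~2.6]{BK}, the restrictions of the simple $J_u$-modules are exactly the standard modules $K(u,s,\rho)$. By \cite[Thms.~6.2, 8.2]{KL}, these are exactly the indecomposable summands of the modules in (a); see also \cite[\S2.2]{BK}. The central character of $\sigma$ is represented by $s\,\varphi_u(\mathrm{diag}(q^{1/2},q^{-1/2}))$, where $\varphi_u$ is a Jacobson-Morozov homomorphism for $u$ and $s$ is a compact element centralizing its image \cite[Thm.~8.2]{KL}. This gives (c).

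\begin{lem}\label{lem linear}
Let $V$ and $V'$ be finite-dimensional modules over $J_u$ and $J_{u'}$, respectively.
\begin{enumerate}
\item[(a)] We have $H_{\leq u}V=V$.
\item[(b)] If $u=u'$, then every $H$-linear map $g\colon V\to V'$ is $J_u$-linear.
\item[(c)] If $V$ and $V'$ have a common nonzero direct summand over $H$, then $u=u'$.
\end{enumerate}
\end{lem}
\begin{proof}
The $J_u$-module $V/L_uV$ has no simple quotient by Theorem \ref{thm cells}(c), which proves (a). For $j\in J_u$ and $l\in L_u$, both $l$ and $jl$ lie in $\phi_u(H)$, so $g(jlv)=jl\,g(v)=j\,g(lv)$. The vectors $lv$ span $V$, which proves (b). In (c), the ideal $H_{\leq u}$ acts nontrivially on the common summand by (a). Hence $\cc(u')\leq_{LR}\cc(u)$, and the reverse inequality holds by symmetry.
\end{proof}

\subsubsection{Passage to arbitrary root data}
Some of the sources for Theorems \ref{thm cells} and \ref{thm simples} take $\G$ adjoint. We recall why the general case follows. A split torus factor only tensors $H$ and $J$ with a Laurent polynomial ring. So the theorems hold for $\G'=\G_{\mathrm{ad}}\times\G/\G_{\mathrm{der}}$, whose objects we mark with primes.

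The lattice $X$ has finite index in $X'$. The algebras $H'$ and $J'_u$ are compatibly graded by $X'/X$, with a unit in each degree coming from an element of length zero. The degree zero parts of $H'$, $H'_{\leq u}$ and $J'_u$ are $H$, $H_{\leq u}$ and $J_u$. As $Z'$ is finite over $Z$, parts (a) and (b) of Theorem \ref{thm cells} follow. By Clifford theory, every simple $J_u$-module is a summand of the restriction of a simple $J'_u$-module. Since $H'_{\leq u}=H_{\leq u}H'$, part (c) follows, and with it Lemma \ref{lem linear}.

Likewise, a discrete series $\sigma'$ of $H'_P$ restricts to a sum $\bigoplus_i\sigma_i$ of discrete series of $H_P$, and every discrete series occurs in this way. The restriction $\nu'\mapsto\nu$ of unramified characters is surjective and preserves real parts, and
\[
\pi(\sigma',\nu')|_H=\bigoplus_i\pi(\sigma_i,\nu).
\]
If $\sigma'\in\Sigma'_u$ and $\nu'$ is dominant, this is a decomposition of $J_u$-modules by Lemma \ref{lem linear}(b). Assigning each $\sigma_i$ to $u$, which is unambiguous by Lemma \ref{lem linear}(c), gives Theorem \ref{thm simples} for $\G$.

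\subsection{Construction of $\eta$}
Let $\sigma\in\Sigma_u$ and $\nu\in\X_P$. By \eqref{eqn weights} and Theorem \ref{thm simples}(c), every weight $t$ of $\pi(\sigma,\nu)$ satisfies
\begin{equation}\label{eqn norm}
\|\re t\|^2=r_u^2+\|\re\nu\|^2.
\end{equation}
Let $\fn_u\subset Z$ be the intersection of the annihilators of the finitely many modules $\pi(\sigma,1)$ with $\sigma\in\Sigma_u$. A central character determines the $W_f$-orbit of the weights, so \eqref{eqn norm} shows that
\begin{equation}\label{eqn unitary}
\text{if $\sigma\in\Sigma_u$ and $\fn_u$ annihilates $\pi(\sigma,\nu)$, then $\nu$ is unitary.}
\end{equation}
Note also that any $z\in1+\fn_u$ acts on each $\Delta_\sigma$, $\sigma\in\Sigma_u$, by a nonzero element of the domain $\Oo_\sigma$.

\begin{prop}\label{prop eta}
There is a unique algebra homomorphism $\eta\colon J\to\Ee_t$ such that $\eta\circ\phi$ is the inclusion of $H$. Its image lies in $\Ee_J$, and $\eta(1_{J_u})_\sigma$ is the identity if $\sigma\in\Sigma_u$ and is zero otherwise.
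\end{prop}
\begin{proof}
We first claim that $L_u+\fn_uJ_u=J_u$. Otherwise there is a simple $J_u$-module $E$ killed by $\fn_u$, with a vector $v\neq0$ killed by $L_u$. By Theorem \ref{thm simples}(b) and \eqref{eqn unitary}, $E$ is semisimple over $H$. Then $Hv$ is a nonzero summand of $E$ killed by $H_{\leq u}$, contradicting $H_{\leq u}E=E$. Nakayama's lemma now gives $z\in1+\fn_u$ with $zJ_u\subset L_u$. Hence $J_u[z^{-1}]=\phi_u(H)[z^{-1}]$.

Let $\sigma\in\Sigma_u$. The kernel of $\phi_u$ kills $\pi(\sigma,\nu)$ for the Zariski dense set of dominant $\nu$, so it kills $\Delta_\sigma$. Therefore $J_u$ acts on $\Delta_\sigma\otimes_{\Oo_\sigma}\mathrm{Frac}(\Oo_\sigma)$, extending the action of $H$. We let the other summands of $J$ act by zero. This defines $\eta(j)_\sigma$ as a rational function.

Let $D$ be the localization of $\Delta_\sigma$ at a dominant $\nu$. By Theorem \ref{thm simples}(a), Lemma \ref{lem linear}(a) and Nakayama's lemma, $D=L_uD$. Thus $J_uD=J_uL_uD=L_uD=D$, which says that $\eta(j)_\sigma$ is regular at $\nu$. For unitary $\nu$ the modules $\pi(\sigma,\nu)$ are semisimple, so Lemma \ref{lem linear}(b),(c) shows that $\eta(j)$ commutes with all $H$-linear maps between them. Hence $\eta(j)\in\Ee_J$.

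Finally, any homomorphism as in the statement makes each simple summand of a unitary $\pi(\sigma,\nu)$ into a simple $J$-module. By Lemma \ref{lem linear}(b),(c) there is only one such structure, which gives uniqueness.
\end{proof}

By uniqueness, $\eta$ is the map in \eqref{eqn BK}. The ring $\Ee_{J,u}=\eta(1_{J_u})\Ee_J\,\eta(1_{J_u})$ consists of the $f\in\Ee_J$ with $f_\sigma=0$ for $\sigma\notin\Sigma_u$.

\section{Bijectivity of the Braverman-Kazhdan map}
We now come to the main result.

\begin{theorem}\label{thm main}
Let $\G$ be a split connected reductive group over $F$. Then $\eta_u\colon J_u\to\Ee_{J,u}$ is an isomorphism for every $u$. Hence $\eta\colon J\to\Ee_J$ is an isomorphism.
\end{theorem}

\subsection{Thickened standard modules}
Fix $u$ for the rest of the paper.

\begin{dfn}
A \emph{thickening} is a module $\Delta_\sigma/\fb\Delta_\sigma$, where $\sigma\in\Sigma_u$ and $\fb\subset\Oo_\sigma$ is an ideal with finitely many zeros, all of them dominant.
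\end{dfn}

Thickenings are finite-dimensional. The algebra $\Ee_J$ acts on them, since its elements are regular at the zeros of $\fb$. In particular they are $J_u$-modules through $\eta$. In Sections \ref{section generation} and \ref{section fraction}, respectively, we prove

\begin{prop}\label{prop generation}
Every finite-dimensional $J_u$-module is, as an $H$-module, a quotient of a finite direct sum of thickenings.
\end{prop}

\begin{prop}\label{prop fraction}
For every $f\in\Ee_J$ there are $z\in1+\fn_u$ and $h\in H$ such that $zf_\sigma=h_\sigma$ for all $\sigma\in\Sigma_u$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm main}]
For a maximal ideal $\fm\subset Z$ and $k\geq1$, the $J_u$-module $V=J_u/\fm^kJ_u$ is finite-dimensional. Choose a surjection $\widetilde V\to V$ from a sum of thickenings. It is $J_u$-linear by Lemma \ref{lem linear}(b). We use Krull's intersection theorem in the form $\bigcap_{\fm,k}\fm^kM=0$, for $M$ a finitely generated $Z$-module.

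Suppose that $j\in J_u$ and $\eta(j)=0$. Then $j$ kills $\widetilde V$, hence $V$, so $j\in\fm^kJ_u$ for all $\fm$ and $k$. Thus $j=0$.

Now let $f\in\Ee_{J,u}$, and take $z$ and $h$ as in Proposition \ref{prop fraction}. Then $h\widetilde V=zf\widetilde V\subset z\widetilde V$, so $hV\subset zV$. Applying this to the class of $1$ gives
\[
\phi_u(h)\in zJ_u+\fm^kJ_u\qquad\text{for all $\fm$ and $k$.}
\]
Krull's theorem for $J_u/zJ_u$ shows that $\phi_u(h)=zj$ for some $j\in J_u$. For $\sigma\in\Sigma_u$ we get $z\,\eta(j)_\sigma=h_\sigma=zf_\sigma$, and $z$ is a nonzero element of $\Oo_\sigma$. Hence $\eta(j)=f$.
\end{proof}

The following example, which is not needed for the proof, shows why thickenings are necessary.

\begin{ex}
Let $G=\mathrm{SL}_2(F)$ and $u=1$. At the quadratic unramified character, the completion of $J_u$ is
\[
\begin{pmatrix}R&xR\\xR&R\end{pmatrix},\qquad R=\C[[x^2]],
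\]
where $x$ is a suitable local coordinate on the torus of unramified characters; see \cite{rigid} and \cite{Suzuki}. It acts on the completed principal series $\C[[x]]^2$ in the obvious way. The fibre $J_u/x^2J_u$ has a two-dimensional radical, which acts by zero on the standard modules. This is the difficulty in \cite{BK}. However, $\C[[x]]^2$ is the direct sum of the two columns of the matrix ring above, so $J_u/x^2J_u$ is itself the thickening $\Delta_\sigma/x^2\Delta_\sigma$.
\end{ex}

\subsection{Proof of Proposition \ref{prop generation}: Lifting to a thickening}\label{section generation}
Fix $(P,\sigma)\in\Sigma_u$ and a dominant $\nu\in\X_P$, and put $\lambda=\re\nu$. Let $\fm_P\subset\C[X]^{W_P}$ be the maximal ideal of the orbit $W_P(t_\sigma\nu)$. For a finite-dimensional $H$-module $V$, let $V^\circ$ be the subspace killed by a power of $\fm_P$. It is an $H_P$-submodule, and $V\mapsto V^\circ$ is exact.

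\begin{lem}\label{lem tempered}
If $V$ is a finite-dimensional $J_u$-module, then every weight $t$ of $V^\circ$ satisfies $\re t\in\lambda-Q_P$.
\end{lem}
\begin{proof}
As $t\in W_P(t_\sigma\nu)$, we have $\re t=\lambda+\mu$ with $\mu\in\fa_P$ and $\|\mu\|=r_u$.

On the other hand, $t$ is a weight of some composition factor of the $J_u$-module $V$. By Theorem \ref{thm simples}(b), it is a weight of some $\pi(\sigma',\nu')$ with $(P',\sigma')\in\Sigma_u$ and $\nu'$ dominant. Put $\lambda'=\re\nu'$. By \eqref{eqn norm}, $\|\lambda'\|=\|\lambda\|$. By \eqref{eqn weights}, $\re t\in w\lambda'-wQ_{P'}$ for some $w$ with $wQ_{P'}\subset Q$. Since $\nu'$ is dominant, $w\lambda'\in\lambda'-Q$. Therefore
\[
\lambda+\mu=\lambda'-\gamma\qquad\text{for some }\gamma\in Q.
\]
Pairing with $\lambda$ gives $\|\lambda\|^2=(\lambda,\lambda')-(\lambda,\gamma)\leq(\lambda,\lambda')$. As the two vectors have the same length, $\lambda'=\lambda$. Thus $-\mu=\gamma\in Q\cap\fa_P=Q_P$.
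\end{proof}

Since $\lambda$ vanishes on $X_P$, the lemma says that $V^\circ$ is a \emph{tempered} $H_P^1$-module, that is, its weights have real part in $-Q_P$.

\begin{lem}\label{lem averaging}
Let $p\colon U\to U'$ be a surjection of finite-dimensional $H_P^1$-modules, with $U$ tempered. Then every $H_P^1$-linear map $g\colon\sigma\to U'$ lifts to an $H_P^1$-linear map $\sigma\to U$.
\end{lem}
\begin{proof}
In this proof, $N_w$ and $\ell$ denote the standard basis and length function of $H_P^1$, with $w\in W_P\ltimes X_P$. The number of $w$ of given length grows polynomially. By Casselman's criteria \cite[Lemmas 2.20, 2.22]{Opdam}, the norm of $N_w$ on $U$ grows at most polynomially in $\ell(w)$, while its norm on $\sigma$ decays exponentially. So for any $\C$-linear lift $g_1\colon\sigma\to U$ of $g$, the sum
\[
g_2=\sum_wN_w\,g_1\,N_{w^{-1}}
\]
converges absolutely. For a simple reflection $s$, the quadratic relation shows that $N_sg_2$ and $g_2N_s$ both equal
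\[
\sum_wN_{sw}\,g_1\,N_{w^{-1}}+(q^{1/2}-q^{-1/2})\sum_{sw<w}N_w\,g_1\,N_{w^{-1}}.
\]
Reindexing the sum shows that $g_2$ also commutes with $N_\omega$ when $\ell(\omega)=0$. Hence $g_2$ is $H_P^1$-linear.

We have $pg_2=gc$, where $c=\sum_w\sigma(N_w)\sigma(N_{w^{-1}})$. The same computation shows that $c$ is $H_P^1$-linear. As $\sigma$ is unitary and $N_{w^{-1}}=N_w^*$, the operator $c$ is positive definite. Then $g_2c^{-1}$ is the required lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop generation}]
Let $V\neq0$ be a finite-dimensional $J_u$-module, and let $p\colon V\to E$ be a simple quotient. By induction on the dimension, the proposition holds for $\ker p$. So it suffices to find an $H$-linear map from a thickening to $V$ whose composite with $p$ is onto.

By Theorem \ref{thm simples}(b), $E$ is a quotient of some $\pi(\sigma,\nu)$ with $\sigma\in\Sigma_u$ and $\nu$ dominant. Use the notation above for this pair. We obtain an $H_P$-linear map $g\colon\sigma\otimes\nu\to E^\circ$ whose image generates $E$ over $H$. Now $\sigma\otimes\nu=\sigma$ as $H_P^1$-modules, and $V^\circ\to E^\circ$ is onto. By Lemmas \ref{lem tempered} and \ref{lem averaging}, $g$ lifts to an $H_P^1$-linear map $\sigma\to V^\circ$. By \eqref{eqn family}, this extends to an $H$-linear map
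\[
\tilde g\colon\Delta_\sigma\to V,
\]
and $p\tilde g$ is onto.

It remains to see that $\tilde g$ factors through a thickening. Choose $k$ with $\fm_P^kV^\circ=0$, and let $\fb\subset\Oo_\sigma$ be the ideal generated by the functions $\nu'\mapsto a(t_\sigma\nu')$ for $a\in\fm_P^k$. The map $\tilde g$ sends $\sigma\otimes\Oo_\sigma=H_P\cdot(1\otimes\sigma)$ into $V^\circ$. It therefore kills $\fm_P^k(\sigma\otimes\Oo_\sigma)=\sigma\otimes\fb$, and hence $\fb\Delta_\sigma$. The zeros of $\fb$ are the finitely many $\nu'\in\X_P$ with $t_\sigma\nu'\in W_P(t_\sigma\nu)$. Taking real parts and projecting to $\fa_P^\perp$ gives $\re\nu'=\lambda$, so each $\nu'$ is dominant.
\end{proof}

\subsection{Proof of Proposition \ref{prop fraction}: Clearing denominators}\label{section fraction}
\begin{proof}
Put $A=\prod_{\sigma\in\Sigma_u}\End_{\Oo_\sigma}(\Delta_\sigma)$, a finitely generated $Z$-module, and let $\bar H\subset A$ be the image of $H$. We keep only the components of $f$ indexed by $\Sigma_u$.

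Let $\mathfrak{d}_\sigma\subset\Oo_\sigma$ be the ideal of denominators of $f_\sigma$. By \eqref{eqn unitary}, the finitely many zeros of $\fn_u\Oo_\sigma$ are unitary, so $f_\sigma$ is regular at each of them. Hence $\mathfrak{d}_\sigma+\fn_u\Oo_\sigma=\Oo_\sigma$. Nakayama's lemma for the $Z$-module $\bigoplus_\sigma\Oo_\sigma/\mathfrak{d}_\sigma$ gives $z_1\in1+\fn_u$ with $z_1f\in A$.

For each $k$, the class of $a\in A$ in the finite-dimensional space $A/\fn_u^kA$ is a linear function of finitely many derivatives of $a$ at those unitary zeros. These derivatives can be taken along the compact tori of unitary characters. So the map $A\to A/\fn_u^kA$ is continuous for the $C^\infty$ topology on those tori. Since $H$ is dense in $\Ee_t$, the class of $z_1f$ lies in the closure of the image of $\bar H$. That image is a subspace of a finite-dimensional space, so it is closed. Thus
\[
z_1f\in\bar H+\fn_u^kA\qquad\text{for all $k$.}
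\]
By Krull's intersection theorem for $A/\bar H$, there is $z_2\in1+\fn_u$ with $z_2z_1f\in\bar H$. Take $z=z_1z_2$.
\end{proof}

\end{document}
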